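\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\vac}[1]{|#1\rangle_B}
\newcommand{\dvac}[1]{{}_B\langle #1|}
\newcommand{\dd}[1]{\frac{d#1}{2\pi\sqrt{-1}}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\boldsymbol\Phi}

\title{\bf A short route to the correlation functions of the\\ half-infinite XXZ spin chain with a triangular boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baseilhac and Kojima gave two integral representations for the correlation functions of the massive half-infinite XXZ chain with a triangular boundary. We read both from a single Wick formula, which follows from a two-term recursion. One conserved charge that annihilates the vacua then gives the rest. It proves the spin-reversal property, which had been assumed, and it expresses every triangular correlation function as an explicit finite combination of diagonal ones. The boundary expectation values of $\sigma_1^\pm$ follow without integration.
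\end{abstract}

\section{Introduction}

Among the integrable chains with open ends \cite{Sk}, the XXZ chain has the best understood correlation functions. With a longitudinal boundary field the total spin is conserved. Multiple integral formulae for the half-infinite chain are then available from the $q$-vertex operator approach \cite{JKKKM} and from the algebraic Bethe ansatz \cite{KKMNST}. A transverse field destroys the conservation law. In that case separation of variables gives correlation functions under constraints on the boundary parameters \cite{NT}, and boundary one-point functions of the finite chain have recently been found with no constraint \cite{BBR}.

For a triangular boundary, Baseilhac and Belliard \cite{BB1} found the vacuum eigenvectors. From them Baseilhac and Kojima \cite{BK1} derived two integral representations of all correlation functions, and series for the boundary expectation values. Their calculation treats the two boundaries and the two sectors separately. It rests on a coherent-state integral from \cite{JKKKM}, a table of summation formulae and, for the expectation values, a sum of residues. The two representations are linked by a spin-reversal property of the vacua, which is assumed in \cite{BK1} and recorded as unproved in \cite{JKKKM,BK2}. We know of no other derivation.

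Here we give a shorter one, which includes a proof of spin reversal. The Hamiltonian is\footnote{We normalize $s$ by the $K$-matrix, as do the correlation functions of \cite{BK1}. The Hamiltonian displayed there has $-s/(1-r)$ in front of $\sigma_1^\pm$, which amounts to rescaling $s$ by $q-q^{-1}$.}
\begin{equation}\label{H}
H^{(\pm)}=-\frac12\sum_{k\ge1}\Big(\sigma^x_{k+1}\sigma^x_k+\sigma^y_{k+1}\sigma^y_k+\frac{q+q^{-1}}2\,\sigma^z_{k+1}\sigma^z_k\Big)
-\frac{1-q^2}{4q(1-r)}\Big((1+r)\sigma_1^z-4s\,\sigma_1^\pm\Big),
\end{equation}
with $-1<q<0$. The derivation has two ingredients.

First, the diagonal vacua act as mirrors on the bosons. The two reflections give a recursion whose solution is one Wick formula for every product of vertex operators and currents. Both representations of \cite{BK1}, in both sectors, are instances of it (Theorem \ref{T1}). The reflections appear in \cite{JKKKM}, and bouncing between two boundary states is familiar from free boundary Schur processes \cite{BBNV}.

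Second, the operator $f_1-rq^{-1}e_0q^{-h_0}$ annihilates the diagonal vacua and their duals. Up to a scalar it is a generator of the augmented $q$-Onsager symmetry of \cite{BB1,BB2}. We use it to prove spin reversal, and to show that the vector of triangular $M$-point functions is an explicit matrix applied to the vector of diagonal ones (Theorem \ref{T2}). These two uses are, as far as we know, new. For $M=2$ the result reads
\begin{equation}\label{linear}
\langle\sigma_1^\mp\rangle=-\frac{s}{2r}\Big((1+r)\langle\sigma_1^z\rangle+(1-r)\frac{1-q^2}{1+q^2}\Big),
\end{equation}
in both vacua of $H^{(\pm)}$. In the vacuum $i=0$ of $H^{(-)}$ this becomes
\begin{equation}\label{series}
\langle\sigma_1^+\rangle=s\Big(1+(1-r)\sum_{n\ge1}(-q^2)^n\,\frac{2q^{2n}-r(1+q^{4n})}{(1-rq^{2n})^2}\Big).
\end{equation}
The arXiv text of \cite{BK1} has $2$ for the leading $1$ in \eqref{series}, and two indices interchanged in one case of the first representation. We prove the corrected formulae and explain the differences in Sections \ref{s:int} and \ref{s:one}.

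Section 2 sets up the vertex operators. Section 3 deals with the vacua, the conserved charge and spin reversal. The correlation functions are computed in Section 4, and Section 5 concludes. The Appendix relates our bosons to the usual ones.

\section{The half-infinite XXZ spin chain with a triangular boundary}

This Section collects the standard facts that we quote from \cite{JM,JKKKM}. As in \cite{BK1}, the vertex operator formulation is taken as the definition of the model. We write
\[
z=\zeta^2,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad (u;p)=\prod_{n\ge0}(1-p^nu),\qquad (u;p,p)=\prod_{m,n\ge0}(1-p^{m+n}u).
\]

\subsection{Vertex operator approach}

The states form the level one modules $V(\Lambda_0)$, $V(\Lambda_1)$ of $U_q(\widehat{sl_2})$, with highest weight vectors $|0\rangle,|1\rangle$. The vertex operator $\Phi(\zeta)=\sum_{\epsilon=\pm}\Phi_\epsilon(\zeta)\otimes v_\epsilon$ is an intertwiner from $V(\Lambda_i)$ to $V(\Lambda_{1-i})\otimes V_\zeta$. Put
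\begin{equation}\label{bb}
b=q^{-1}e_0q^{-h_0},\qquad b'=f_1,\qquad\text{so that}\qquad b'b=q^2bb'.
\end{equation}
Their coproducts are $b\otimes q^{-h_0}+1\otimes b$ and $b'\otimes q^{-h_1}+1\otimes b'$. On $V_\zeta$ we have $q^{h_1}=q^{-h_0}=q^{\sigma^z}$, $b=\zeta\sigma^-$ and $b'=\zeta^{-1}\sigma^-$. Hence
\begin{equation}\label{int}
\Phi_\epsilon b=q^{\epsilon}\,b\,\Phi_\epsilon+\delta_{\epsilon,-}\,\zeta\,\Phi_+,\qquad
\Phi_\epsilon b'=q^{-\epsilon}\,b'\,\Phi_\epsilon+\delta_{\epsilon,-}\,\zeta^{-1}\Phi_+ .
\end{equation}
The Dynkin diagram symmetry gives an involution $\nu$ of $V(\Lambda_0)\oplus V(\Lambda_1)$. It exchanges $|0\rangle$ with $|1\rangle$ and $(e_0,f_0,h_0)$ with $(e_1,f_1,h_1)$, and $\nu\,\Phi_\epsilon(\zeta)\,\nu=\Phi_{-\epsilon}(\zeta)$.

The operators $\Phi^*_\epsilon(\zeta)=\Phi_{-\epsilon}(-\zeta/q)$ are the components of an intertwiner in the opposite direction. They satisfy $g\sum_\epsilon\Phi^*_\epsilon(\zeta)\Phi_\epsilon(\zeta)=1$ with $g=(q^2;q^4)/(q^4;q^4)$. The matrix unit $E_{\epsilon\epsilon'}$ at the first site is $g\,\Phi_\epsilon^*(1)\Phi_{\epsilon'}(1)$, and operators on $n$ sites are likewise products of $2n$ vertex operators. The transfer matrix is
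\[
T^{(\pm)}(\zeta;s)=g\sum_{\epsilon,\epsilon'}\Phi_\epsilon^*(\zeta^{-1})K^{(\pm)}_{\epsilon\epsilon'}(\zeta;s)\Phi_{\epsilon'}(\zeta),\qquad
K^{(\pm)}(\zeta;s)\propto
\begin{pmatrix}1-rz&0\\0&z-r\end{pmatrix}+s\zeta(z-z^{-1})\sigma^\pm ,
\]
where the omitted scalar does not depend on $s$. Its derivative at $\zeta=1$ gives \eqref{H}.

\subsection{Bosonization}

We have $V(\Lambda_0)\oplus V(\Lambda_1)=\mathbb C[p_1,p_2,\dots]\otimes\bigoplus_{d\in\mathbb Z}\mathbb Ce^{d\alpha/2}$. The \emph{charge} $d$ is the eigenvalue of $h_1$, and $|i\rangle=1\otimes e^{i\alpha/2}$. Put $\tau_n=q^{2n}/(1+q^{2n})$ and $\bar p_n=-n\tau_n\,\partial/\partial p_n$. For sequences $x=(x_n)_{n\ge1}$ and $y=(y_n)_{n\ge1}$ let
\[
\Gamma_-(x)=\exp\sum_n\frac{x_np_n}n,\qquad \Gamma_+(y)=\exp\sum_n\frac{y_n\bar p_n}n .
\]
For a scalar $\kappa$, we write $\kappa x$ for the sequence $(\kappa^nx_n)$. The operator $\Gamma_+(y)$ is the substitution $p_n\mapsto p_n-\tau_ny_n$, so
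\begin{equation}\label{comm}
\Gamma_+(y)\Gamma_-(x)=\exp\Big(-\sum_n\frac{\tau_nx_ny_n}n\Big)\,\Gamma_-(x)\Gamma_+(y).
\end{equation}
The operator $\Phi_-(\zeta)$ and the currents $X^\pm(w)=\sum_kx^\pm_kw^{-k-1}$ have a common form. On vectors of charge $d$, each acts as $c(d)\,\Gamma_-(\mu_n\xi^n)\,\Gamma_+(\mu_n\xi^{-n})$ and shifts the charge, with the following data.
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\xi&\mu_n&c(d)&\text{new charge}\\ \hline
\Phi_-(\zeta)&q\zeta^2&1&(-q^3)^{\lceil d/2\rceil}\zeta^d&d+1\\
X^-(w)&w/q^2&-(q^n+q^{-n})&w^{-d}&d-2\\
X^+(w)&w/q^2&1+q^{-2n}&w^{d}&d+2
\end{array}
\end{equation}
The other operators that we need are
\begin{gather}
b=q^{-2}x_1^-,\qquad b'=x_0^-,\qquad f_0=q^{h_1}x^+_{-1},\qquad e_1=x_0^+,\label{modes}\\
\Phi_+(\zeta)=\oint\dd{w}\,\frac{(1-q^2)\zeta w}{w-q^4z}\,\Phi_-(\zeta)X^-(w),\qquad |q^4z|<|w|<|q^2z|.\label{plus}
\end{gather}

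\section{Vacuum eigenvectors and their duals}

In this Section vectors are formal power series in the $p_n$, and dual vectors are formal power series in the $\bar p_n$. No question of convergence arises. We take $r\ne0$.

\subsection{Diagonal boundary}

The vacua for $s=0$ and their duals are \cite{JKKKM}
\begin{equation}\label{vac}
\begin{aligned}
\vac i&=\exp\Big(-\sum_n\frac1n\Big(\frac{1+q^{2n}}2\,p_n^2+\beta_n^{(i)}(r)\,p_n\Big)\Big)|i\rangle,\\
\dvac i&=\langle i|\exp\Big(-\sum_n\frac1n\Big(\frac{1+q^{2n}}2\,\bar p_n^{\,2}+\beta_n^{(1-i)}(1/r)\,\bar p_n\Big)\Big).
\end{aligned}
\end{equation}
Here $\beta_n^{(0)}(r)=\theta_n(1-q^n)+(qr)^n$ and $\beta_n^{(1)}(r)=\theta_n(1-q^n)-(qr)^{-n}$, with $\theta_n=1$ for even $n$ and $\theta_n=0$ for odd $n$. Shifting the variables in the exponents gives the reflection relations
\begin{equation}\label{refl}
\Gamma_+(y)\vac i=\phi^{(i)}(y;r)\,\Gamma_-(q^2y)\vac i,\qquad
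\dvac i\Gamma_-(x)=\phi^{(1-i)}(x;1/r)\,\dvac i\Gamma_+(q^2x),
\end{equation}
where $\log\phi^{(i)}(y;r)=\sum_n\frac{\tau_n}n\big(\beta_n^{(i)}(r)y_n-\frac12q^{2n}y_n^2\big)$.

Our key identity is
\begin{equation}\label{ward}
(b'-rb)\vac i=0,\qquad \dvac i(b'-rb)=0\qquad(i=0,1).
\end{equation}
To prove it, write $b'-rb=\oint\dd w(1-r\xi)X^-(w)$ with $\xi=w/q^2$. For $y_n=-(q^n+q^{-n})u^n$ we have
\[
\phi^{(0)}(y;r)=(1-q^2u^2)(1-q^2ru),\qquad \phi^{(1)}(y;r)=\frac{1-q^2u^2}{1-u/r}.
\]
Apply \eqref{refl} with $u=\xi^{-1}$ on $\vac i$, and with $u=\xi$ on $\dvac i$. The remaining operator $\Gamma_\mp$ has coefficients that are polynomials in $\eta=\xi+q^2\xi^{-1}$, respectively in $\bar\eta=\xi^{-1}+q^2\xi$. The factor $c(d)$ is $w^{-i}$, respectively $w^{-i-2}$. Up to constants, the scalar part of the integrand is therefore
\[
\vac0:\ (1+q^2r^2-r\eta)\,d\eta,\qquad \vac1:\ d\eta,\qquad \dvac0:\ d\bar\eta,\qquad \dvac1:\ (\bar\eta-r-q^2/r)\,d\bar\eta .
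\]
Every component of the integrand is an exact form, and \eqref{ward} follows. The same symmetry in $w$ is used in \cite{JKKKM} to check that $\vac0$ is an eigenvector.

\subsection{Spin reversal}

We now deduce that
\begin{equation}\label{rev}
\nu\vac i=\vac{1-i}\big|_{r\to1/r},\qquad \dvac i\nu=\dvac{1-i}\,\big|_{r\to1/r}.
\end{equation}
Since $\nu^2=1$, one value of $i$ suffices in each relation. Write $\phi^{(i)}(u;r)$ for the value of $\phi^{(i)}$ at $y_n=u^n$. Then
\begin{equation}\label{ratio}
\phi^{(1)}(u;r)=(1-qu/r)\,\phi^{(0)}(u;1/r).
\end{equation}
Call a vector \emph{even} if its components are Laurent polynomials in $\zeta$ fixed by $\zeta\mapsto\zeta^{-1}$, and let $S$ stand for any even vector. With $\xi=q\zeta^2$, relation \eqref{refl} gives $\Phi_-(\zeta)\vac i=\zeta^i\phi^{(i)}(\xi^{-1};r)\,S$. By \eqref{int}, \eqref{ward} and \eqref{ratio},
\[
(r\zeta-\zeta^{-1})\,\Phi_+(\zeta)\vac1=(qb'-q^{-1}rb)\,\Phi_-(\zeta)\vac1=(r\zeta-\zeta^{-1})\,\phi^{(0)}(\xi^{-1};1/r)\,S .
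\]
So the vectors $v=\nu\vac1$ and $v'=\vac0|_{r\to1/r}$ are both sent by $\Phi_-(\zeta)$ to $\phi^{(0)}(\xi^{-1};1/r)$ times an even vector. Both have charge $0$ and constant term $1$. Their quotient $D=v/v'$ is thus a power series in the $p_n$, and
\[
D(p_1-\tau_1\xi^{-1},\,p_2-\tau_2\xi^{-2},\dots)=\Phi_-(\zeta)v\,\big/\,\Phi_-(\zeta)v'
\]
is even. The left side contains no positive power of $\zeta$, so it does not depend on $\zeta$. The coefficients of $\xi^{-1},\xi^{-2},\dots$ show in turn that $D$ does not depend on $p_1,p_2,\dots$. Hence $D=1$.

For dual vectors, define evenness by $\zeta\mapsto q^{-2}\zeta^{-1}$. Now $\dvac i\Phi_-(\zeta)=\zeta^{i-1}\phi^{(1-i)}(\xi;1/r)\,S$ and
\[
(\zeta^{-1}-q^2r\zeta)\,\dvac0\Phi_+(\zeta)=\dvac0\Phi_-(\zeta)\,(b'-q^2rb)=(\zeta^{-1}-q^2r\zeta)\,\phi^{(0)}(\xi;r)\,S .
\]
The quotient of $\dvac0\nu$ by $\dvac1\,|_{r\to1/r}$, shifted by $\bar p_n\mapsto\bar p_n-\tau_n\xi^n$, is therefore even and has no negative power of $\zeta$. It equals $1$ as before. This proves \eqref{rev}.

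\subsection{Triangular boundary}

Let $\exp_q(u)=\sum_nq^{\binom n2}u^n/[n]!$, whose inverse is $\exp_{q^{-1}}(-u)$. The triangular vacua \cite{BB1} and their duals \cite{BK1} are $\vac{\pm;i}=E^{(\pm,i)}\vac i$ and $\dvac{i;\pm}=\dvac i(E^{(\pm,i)})^{-1}$, with
\begin{equation}\label{E}
\begin{aligned}
E^{(-,0)}&=\exp_q(-sb),& E^{(-,1)}&=\exp_{q^{-1}}(-sb'/r),\\
E^{(+,0)}&=\exp_{q^{-1}}(sf_0),& E^{(+,1)}&=\exp_q(s\,e_1q^{-h_1}/qr).
\end{aligned}
\end{equation}
Conjugation by $\nu$, followed by $(r,s)\to(1/r,-s/r)$, sends $E^{(-,1-i)}$ to $E^{(+,i)}$. By \eqref{bb} and \eqref{ward},
\[
b'^{\,m}\vac i=r^mq^{m(m-1)}b^m\vac i,\qquad \dvac i\,b'^{\,l}=r^lq^{-l(l-1)}\dvac i\,b^l .
\]
So $E=\exp_q(-sb)$ serves for both sectors of the lower boundary:
\begin{equation}\label{same}
\vac{-;i}=E\vac i,\qquad \dvac{i;-}=\dvac iE^{-1}\qquad(i=0,1).
\end{equation}

Only these explicit formulae are used below, but we indicate why they give eigenvectors. By \eqref{int}, $E$ acts on $V(\Lambda_i)\otimes V_\zeta$ as $G(\zeta)=(1-s\zeta\sigma^-)\exp_q(-sb\,q^{\sigma^z})$. Multiplying $2\times2$ matrices gives $K^{(-)}(\zeta;s)G(\zeta)=G(\zeta^{-1})K^{(-)}(\zeta;0)$, whence $T^{(-)}(\zeta;s)E=E\,T^{(-)}(\zeta;0)$. The upper boundary follows by applying $\nu$.

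\section{Correlation functions}

We first evaluate an arbitrary product of the operators \eqref{table} between the diagonal vacua, and obtain the two integral representations. We then reduce the triangular boundary to the diagonal one.

\subsection{Definitions}

The vacua are infinite sums, so we fix an order of summation. Let $N$ be the homogeneous degree on $V(\Lambda_i)$. On vectors of charge $i$ it is the degree in the $p_n$, with $\deg p_n=n$, and there it is preserved by $\nu$. Define the power series
\[
\langle O\rangle_t=\frac{\dvac i\,t^NO\,t^N\vac i}{\dvac i\,t^{2N}\vac i},
\]
and let $\langle O\rangle$ be its value at $t=1$. We work in the domain
\begin{equation}\label{dom}
|q|^{1/2}<|q\zeta_j^2|<|q|^{-1/2},\qquad 0<|r|<1\ \ (i=0),\qquad |r|>1\ \ (i=1),
\end{equation}
where the series will be seen to converge. Other values of $\zeta_j$ and $r$ are reached by analytic continuation, as in \cite{JKKKM,BK1}.

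Since $\dvac{i;\pm}\pm;i\rangle_B=\dvac ii\rangle_B$, the normalized $M$-point function, for even $M$, is
\begin{equation}\label{P}
P^{(\pm,i)}_{\epsilon_1\dots\epsilon_M}(\zeta_1,\dots,\zeta_M;r,s)=\big\langle(E^{(\pm,i)})^{-1}\,\Phi_{\epsilon_1}(\zeta_1)\cdots\Phi_{\epsilon_M}(\zeta_M)\,E^{(\pm,i)}\big\rangle .
\end{equation}
Let $A=\{a\mid\epsilon_a=+\}$. Expand the two exponentials, taking $l$ generators from the left one and $m$ from the right one. The charge is conserved only when
\begin{equation}\label{n}
l+m=\pm(|A|-M/2).
\end{equation}
So \eqref{P} is a finite sum. It vanishes if the right side of \eqref{n} is negative, and it equals the diagonal correlation function if $\sum_j\epsilon_j=0$. By \eqref{rev},
\begin{equation}\label{Prev}
P^{(+,i)}_{\epsilon_1\dots\epsilon_M}(\zeta_1,\dots,\zeta_M;r,s)=P^{(-,1-i)}_{-\epsilon_1\dots-\epsilon_M}(\zeta_1,\dots,\zeta_M;1/r,-s/r).
\end{equation}
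This holds for each pair $(l,m)$ separately, and already for the series in $t$.

\subsection{A Wick formula}

Put $I(x,y)=\langle\Gamma_-(x)\Gamma_+(y)\rangle_t$, $\kappa=q^2t^2$, $\beta_n=\beta_n^{(i)}(r)$ and $\bar\beta_n=\beta_n^{(1-i)}(1/r)$. The factor $t^N$ changes \eqref{refl} only by $q^2\to\kappa$, $\beta_n\to t^n\beta_n$ and $\bar\beta_n\to t^n\bar\beta_n$, with $\tau_n$ unchanged. Thus
\[
I(x,y)=e^{\sum_n\frac{\tau_n}n(t^n\beta_ny_n-\frac12\kappa^ny_n^2)}\,I(x+\kappa y,0)
=e^{\sum_n\frac{\tau_n}n(t^n\bar\beta_nx_n-\frac12\kappa^nx_n^2)}\,I(0,y+\kappa x).
\]
Used alternately, these relations multiply the argument by $\kappa=O(t^2)$ at each step. Together with $I(0,0)=1$ they therefore determine $I$. Summing the geometric series gives
\begin{equation}\label{I}
\log I=\sum_n\frac{\tau_n}{n(1-\kappa^{2n})}\Big(-\frac{\kappa^n}2(x_n^2+y_n^2)-\kappa^{2n}x_ny_n+t^n(\bar\beta_n+\kappa^n\beta_n)x_n+t^n(\beta_n+\kappa^n\bar\beta_n)y_n\Big).
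\end{equation}
At $t=1$ this is the Gaussian formula of \cite{JKKKM}, and its linear part is
\[
\sum_n\frac{\tau_n}n\Big(\theta_n\frac{x_n+y_n}{1+q^n}-(r/q)^nx_n\Big)\quad(i=0),\qquad
\sum_n\frac{\tau_n}n\Big(\theta_n\frac{x_n+y_n}{1+q^n}-(qr)^{-n}y_n\Big)\quad(i=1).
\]

Now let $O_1\cdots O_K$ be any word of total charge zero in the operators \eqref{table}. Let $\xi_k$, $\mu_{k,n}$, $c_k$ be the data of $O_k$, and let $d_k$ be the charge of $O_{k+1}\cdots O_K|i\rangle$. By \eqref{comm}, its expectation value is
\[
W_t(O_1\cdots O_K)=\prod_kc_k(d_k)\prod_{j<k}\exp\Big(-\sum_n\frac{\tau_n\mu_{j,n}\mu_{k,n}}n\frac{\xi_k^n}{\xi_j^n}\Big)\;
I\Big(\sum_k\mu_{k,n}\xi_k^n,\ \sum_k\mu_{k,n}\xi_k^{-n}\Big).
\]
Because \eqref{I} is quadratic, only one-body and two-body factors occur. Put $\chi_k=r\xi_k/q$ for $i=0$ and $\chi_k=1/(qr\xi_k)$ for $i=1$. At $t=1$ we get
\begin{equation}\label{W}
\begin{aligned}
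W(O_1\cdots O_K)={}&\prod_kc_k(d_k)\,\psi_{kk}(q^4)\,\omega_k(\xi_k^2)\,\omega_k(\xi_k^{-2})\,\rho_k(\chi_k)\\
&\times\prod_{j<k}\psi_{jk}(q^2\xi_j\xi_k)\,\psi_{jk}(q^2/\xi_j\xi_k)\,\psi_{jk}(q^4\xi_j/\xi_k)\,\psi_{jk}(\xi_k/\xi_j),
\end{aligned}
\end{equation}
where the coefficients of $-u^n/n$ in $\log\psi_{jk}(u)$, $\log\rho_k(u)$ and $\log\omega_k(u)$ are
\[
\frac{\tau_n\mu_{j,n}\mu_{k,n}}{1-q^{4n}},\qquad \tau_n\mu_{k,n},\qquad
\frac{q^{2n}\tau_n\mu_{k,n}^2}{2(1-q^{4n})}-\frac{\tau_{2n}\mu_{k,2n}}{2(1+q^{2n})}.
\]
Label the three rows of \eqref{table} by $\Phi,-,+$. The rule $(u;p)=\exp\big(-\sum_nu^n/n(1-p^n)\big)$ turns these series into products:
\begin{gather*}
\psi_{\Phi\Phi}=\frac{(q^2u;q^4,q^4)}{(q^4u;q^4,q^4)},\qquad \psi_{\Phi-}=\frac1{(qu;q^4)},\qquad \psi_{\Phi+}=(u;q^4),\\
\psi_{--}=(u;q^2),\qquad \psi_{-+}=\frac1{(u/q;q^2)},\qquad \psi_{++}=(u/q^2;q^2),\\
\rho_\Phi=\frac{(q^2u;q^4)}{(q^4u;q^4)},\qquad \rho_-=\frac1{1-qu},\qquad \rho_+=1-u,\\
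\omega_\Phi=\frac{(q^8u;q^8,q^8)(q^{12}u;q^8,q^8)}{(q^{10}u;q^8,q^8)(q^{14}u;q^8,q^8)},\qquad \omega_\pm=(q^2u;q^4).
\end{gather*}

Suppose the word contains only $\Phi_-$ and $X^-$, with all currents on $|w|=q^2$ and with \eqref{dom} in force. The factors coming from \eqref{comm} are then polynomials or convergent series. Moreover $x_n,y_n=O(|q|^{-n})$ and $\tau_n=O(q^{2n})$, while $q^n\beta_n$ and $q^n\bar\beta_n$ decay geometrically. So \eqref{I} converges uniformly on a disc $|t|\le1+\varepsilon$. This proves the convergence of each term of $P^{(-,i)}$, and by \eqref{Prev} that of each term of $P^{(+,i)}$.

\subsection{The two integral representations}\label{s:int}

Insert \eqref{modes} and \eqref{plus} in the term $(l,m)$ of \eqref{P}. The result is an integral of $W$. The coefficient is that of the two exponentials \eqref{E}, with one addition for the upper boundary: the factors $q^{\pm h_1}$ in $f_0$ and $e_1q^{-h_1}$ act on known charges. They contribute $q^{m(m+1)-l(l-1)}$ for $i=0$ and $q^{l^2-m^2}$ for $i=1$. We have obtained the following.

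\begin{thm}\label{T1}
Let $n=\pm(|A|-M/2)$. Let $O_\epsilon$ be the word $\Phi_-(\zeta_1)\cdots\Phi_-(\zeta_M)$ with $X^-(w_a)$ inserted just after $\Phi_-(\zeta_a)$ for each $a\in A$. Then \eqref{Prev} holds, and
\begin{equation}\label{main}
\begin{aligned}
P^{(\pm,i)}_{\epsilon_1\dots\epsilon_M}=\sum_{\substack{l,m\ge0\\ l+m=n}}\frac{(-1)^lC^{(\pm,i)}_{l,m}}{[l]!\,[m]!}
&\oint\prod_{a\in A}\dd{w_a}\frac{(1-q^2)\zeta_aw_a}{w_a-q^4\zeta_a^2}\ \prod_{k=1}^n\dd{v_k}\,v_k^{\mp(1-i)}\\
&\times W\big(X^\pm(v_1)\cdots X^\pm(v_l)\,O_\epsilon\,X^\pm(v_{l+1})\cdots X^\pm(v_n)\big),
\end{aligned}
\end{equation}
with $W$ given by \eqref{W} and
\begin{align*}
C^{(+,0)}_{l,m}&=(qs)^nq^{\binom{m+1}2-\binom{l+1}2},& C^{(+,1)}_{l,m}&=(s/qr)^nq^{\binom{l+1}2-\binom{m+1}2},\\
C^{(-,0)}_{l,m}&=(-s/q^2)^nq^{\binom m2-\binom l2},& C^{(-,1)}_{l,m}&=(-s/r)^nq^{\binom l2-\binom m2}.
\end{align*}
\end{thm}

The contours are those of the derivation. In the domain \eqref{dom} we take $|w_a|=q^2$, and for the lower sign also $|v_k|=q^2$. For the upper sign we take circles with $|v_k|>|q|$ for $k\le l$ and $|v_k|<|q|^3$ for $k>l$. On these circles \eqref{main} holds with $W_t$ for small $t$, and the integral stands for its continuation to $t=1$, which exists by the convergence just proved. In every continuation, each pole stays on its own side of the contour. This is the meaning we give to the lists of inner and outer poles in \cite{BK1}. Some such reading is needed for the upper sign, because for $l,m>0$ no product of circles separates the poles at $t=1$.

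The upper sign in \eqref{main} is the first representation of \cite{BK1}, and the lower sign is the second. To compare them, note that $\prod_kc_k(d_k)$ is
\[
(-q^3)^{M^2/4+iM/2}\prod_j\zeta_j^{M-j+i}\prod_aw_a^{-i}\prod_kv_k^{\pm i}
\]
times $(-q^3\zeta_j^2)^{\pm1}$ for each $X^\pm$ to the right of $\Phi_-(\zeta_j)$, and times $w^{\pm e}$ for each operator of charge $e$ to the right of an $X^\pm(w)$. The remaining factors of \eqref{W} are the infinite products written out there. There is one difference. In the case $(+,1)$, the final formula of \cite{BK1} has $l$ and $m$ interchanged in $(-1)^lC_{l,m}$ but not in the contour. The normal-ordering formula that precedes it there agrees with ours.

\subsection{Reduction to the diagonal boundary}

The integrations over the $v_k$ can be avoided altogether. Collect the components into vectors in $(\mathbb C^2)^{\otimes M}$:
\[
\bF=\sum_\epsilon\Phi_{\epsilon_1}(\zeta_1)\cdots\Phi_{\epsilon_M}(\zeta_M)\otimes v_{\epsilon_1}\otimes\dots\otimes v_{\epsilon_M},\qquad
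\bP^{(i)}=\langle\bF\rangle,\qquad \bP^{(-,i)}=\langle E^{-1}\bF E\rangle .
\]
Here we used \eqref{same}. Since $b$ lowers $N$ by one and $b'$ preserves it, moving \eqref{ward} through $t^N$ produces only powers of $t$. Hence \eqref{ward} and \eqref{same} may be used inside $\langle\ \rangle$. Let $\Sigma=\sum_j\sigma^z_j$ and
\[
B=\sum_{j=1}^M\zeta_j\,\sigma_j^-\,q^{\sigma^z_{j+1}+\dots+\sigma^z_M},\qquad
B'=\sum_{j=1}^M\zeta_j^{-1}\sigma_j^-\,q^{-\sigma^z_{j+1}-\dots-\sigma^z_M}.
\]
Repeated use of \eqref{int} gives
\[
B\,\bF=\bF\,b-b\,q^{\Sigma}\bF,\qquad B'\,\bF=\bF\,b'-b'\,q^{-\Sigma}\bF .
\]

Define a linear map $\ell$ on polynomials in two commuting variables by $\ell(L^lR^m)=\langle b^l\,\bF\,b^m\rangle$. Place the last two identities between $b^l$ and $b^m$, and put $n=l+m+1$. Charge conservation forces $\Sigma=-2n$. In the second identity, move each $b'$ to the nearer vacuum by \eqref{bb} and replace it there by $rb$. With $Y_j=q^{2j}R-L$, we find for every homogeneous $F(L,R)$ of degree $n-1$ that
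\begin{equation}\label{rules}
B\,\ell(F)=q^{-2n}\,\ell(Y_nF),\qquad r^{-1}B'\,\ell(F)=q^2\,\ell\big(Y_{-1}\,F(L,q^2R)\big).
\end{equation}
The substitution $R\to q^2R$ sends $Y_j$ to $Y_{j+1}$. Starting from $\ell(1)=\bP^{(i)}$, the rules \eqref{rules} therefore give, for $j+k=n$,
\[
q^{k(k+1)}r^{-j}B'^{\,j}B^k\,\bP^{(i)}=q^{2j}\,\ell\Big(\frac{Y_{-1}Y_0\cdots Y_n}{Y_{j-1}Y_j}\Big).
\]
The sum over $j$ telescopes:
\[
\sum_{j=0}^n\frac{q^{2j}}{Y_{j-1}Y_j}=\frac1{(1-q^{-2})R}\Big(\frac1{Y_{-1}}-\frac1{Y_n}\Big)=\frac{q^n[n+1]}{Y_{-1}Y_n}.
\]
So the left sides add up to $q^n[n+1]\,\ell(Y_0\cdots Y_{n-1})$. On the other hand, by the $q$-binomial theorem, the coefficient of $(-s)^n$ in $\bP^{(-,i)}$ is
\[
\sum_{l+m=n}\frac{(-1)^lq^{\binom m2-\binom l2}}{[l]!\,[m]!}\,\ell(L^lR^m)=\frac{q^{-\binom n2}}{[n]!}\,\ell(Y_0\cdots Y_{n-1}).
\]
Comparing the two proves the next result.

\begin{thm}\label{T2}
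For even $M$ and $i=0,1$,
\begin{equation}\label{red}
\bP^{(-,i)}=\sum_{n=0}^{M/2}\frac{(-s)^nq^{-n(n+1)/2}}{[n+1]!}\sum_{j+k=n}q^{k(k+1)}\,r^{-j}B'^{\,j}B^k\;\bP^{(i)} .
\end{equation}
By \eqref{Prev}, $\bP^{(+,i)}$ is given by the same formula after the substitutions $\sigma^-\to\sigma^+$, $\sigma^z\to-\sigma^z$, $(r,s)\to(1/r,-s/r)$ in the matrix acting on $\bP^{(i)}$.
\end{thm}

The components of $\bP^{(i)}$ are the case $n=0$ of \eqref{main}. Thus every triangular correlation function is a finite sum of $M/2$-fold integrals, taken over circles in the domain \eqref{dom}. The first representation needs up to $3M/2$ integrations.

\subsection{Boundary expectation values of spin operators}\label{s:one}

Let $\mathcal M_i$ be the expectation value of $\sigma_1^z$ in the sector $i$. By \eqref{n} it does not depend on $s$, and $\langle\sigma_1^\pm\rangle=0$ for $H^{(\pm)}$. The diagonal magnetization is known \cite{JKKKM}:
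\begin{equation}\label{mag}
\mathcal M_0(r)=-1-2(1-r)^2\sum_{n\ge1}\frac{(-q^2)^n}{(1-rq^{2n})^2}.
\end{equation}
By \eqref{Prev}, $\mathcal M_1(r)=-\mathcal M_0(1/r)$. For $M=2$, formula \eqref{red} reads
\begin{equation}\label{two}
P^{(-,i)}_{--}=-\frac s{1+q^2}\Big(\Big(q\zeta_1+\frac q{r\zeta_1}\Big)P^{(i)}_{+-}+\Big(q^2\zeta_2+\frac1{r\zeta_2}\Big)P^{(i)}_{-+}\Big).
\end{equation}
At $(\zeta_1,\zeta_2)=(-q^{-1},1)$ we have $gP^{(-,i)}_{--}=\langle\sigma_1^+\rangle$, $gP^{(i)}_{-+}=(1+\mathcal M_i)/2$ and $gP^{(i)}_{+-}=(1-\mathcal M_i)/2$. This gives \eqref{linear} for $H^{(-)}$. The right side of \eqref{linear} is unchanged by $(r,s,\langle\sigma_1^z\rangle)\to(1/r,-s/r,-\langle\sigma_1^z\rangle)$, so \eqref{Prev} gives it for $H^{(+)}$ as well. Finally, insert \eqref{mag} and use
\[
1-r^2=(1-ru)^2+r\big(2u-r(1+u^2)\big)\qquad\text{at } u=q^{2n}.
\]
The result is \eqref{series}. The value in the sector $i=1$ follows from \eqref{series} by $(r,s)\to(1/r,-s/r)$. It replaces the series printed for that sector in \cite{BK1}, whose terms are unbounded.

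The constant term of \eqref{series} can be checked directly. As $r\to1$, the first spin is frozen by the boundary term, which is proportional to $\sigma_1^z-2s\sigma_1^-$. For the eigenvalue $-1$ this matrix has right eigenvector $v_-$ and left eigenvector $(s,1)$. So $\langle\sigma_1^+\rangle=s$ at $r=1$, and not $2s$.

\subsection{Relations between multiple integrals}

Inserting \eqref{main} on both sides of \eqref{Prev} equates a sum of $(2|A|-M/2)$-fold integrals with a sum of $M/2$-fold integrals, whenever $|A|\ge M/2$. This is the family of identities found in \cite{BK1}, and by \eqref{rev} it now holds without an assumption. For $M=2$ and $\epsilon=(+,+)$ it equates a sum of two triple integrals with single integrals, and \eqref{two} expresses both sides through the diagonal two-point function.

\section{Conclusion}

Both integral representations come from the reflection relations \eqref{refl}. Spin reversal, the reduction to the diagonal boundary and the transverse expectation values come from the identity \eqref{ward}. The reduction is elementary because the two generators $b,b'$ commute up to a power of $q$ and act proportionally on the vacua. It would be natural to try the same argument on the form factors of \cite{BK2}. For a general non-diagonal boundary both raising and lowering generators enter, and the argument does not apply as it stands.

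\appendix
\section{Conventions for the bosons}

The oscillators of \cite{JM,JKKKM,BK1} satisfy $[a_m,a_n]=\delta_{m+n,0}[2m][m]/m$. Ours are
\[
p_n=\frac{n\,q^{5n/2}}{[2n]}\,a_{-n},\qquad \bar p_n=-\frac{n\,q^{-3n/2}}{[2n]}\,a_n ,
\]
so that $[\bar p_n,p_n]=-n\tau_n$. This substitution turns the usual bosonizations of $\Phi_-$ and $X^\pm$ into \eqref{table}, and the vectors $e^{F_i}|i\rangle$ and $\langle i|e^{G_i}$ of \cite[(3.4)--(3.8)]{JKKKM} into \eqref{vac}. Formula \eqref{plus} is the usual integral for $\Phi_+$, rewritten by means of
\[
\Phi_-(\zeta)X^-(w)=\frac{1}{q(w-q^2z)}:\Phi_-(\zeta)X^-(w): .
\]

\end{document}
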